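\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\rsg}{\mathsf{RSg}}
\newcommand{\rsh}{\mathsf{RSh}}
\newcommand{\rshr}{\mathsf{RShr}}
\newcommand{\wrsg}{\mathsf{wRSg}}
\newcommand{\wrsgr}{\mathsf{wRSgr}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\leqT}{\leq_\mathrm{T}}
\newcommand{\leqW}{\leq_\mathrm{W}}
\newcommand{\nleqW}{\nleq_\mathrm{W}}
\newcommand{\ltW}{<_\mathrm{W}}
\newcommand{\equivW}{\equiv_\mathrm{W}}
\newcommand{\leqsW}{\leq_\mathrm{sW}}
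\newcommand{\equivsW}{\equiv_\mathrm{sW}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rst}{{\restriction}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An inside/outside Ramsey theorem for hypergraphs and its Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rival and Sands proved that every infinite graph has an infinite set of vertices $H$ in which each vertex of the graph has zero, one, or infinitely many neighbors. Fiori-Carones, Shafer, and Sold\`a showed that finding such an $H$ is strongly Weihrauch equivalent to the double jump of weak K\"onig's lemma. We extend both theorems to hypergraphs. We prove that the Rival--Sands theorem holds for every hypergraph with finite edges, and that its restriction to $n$-uniform hypergraphs is strongly Weihrauch equivalent to the $n$th jump of weak K\"onig's lemma. We also determine the exact degree, for all $n \geq 2$ and $k \geq 1$, when ``zero or one'' is relaxed to ``at most $k$.'' The relaxation makes no difference for graphs. In general, the degree is an iterated jump either of weak K\"onig's lemma or of the limit map, according to the residue of $n$ modulo $k+1$. Finally, we answer two questions of Fiori-Carones, Shafer, and Sold\`a. The pigeonhole principle for four colors does not Weihrauch reduce to the ascending/descending sequence principle, and Ramsey's theorem for pairs does not Weihrauch reduce to two consecutive applications of the weak Rival--Sands theorem.
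\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jockusch~\cite{Jockusch}, it has been understood that each additional dimension in Ramsey's theorem costs one Turing jump. Brattka and Rakotoniaina~\cite{BR} gave this principle an exact form in the Weihrauch degrees: the parallelization of Ramsey's theorem for $n$-tuples is equivalent to $\wkl^{(n)}$, the $n$th jump of weak K\"onig's lemma. We study the role of dimension in the following relative of Ramsey's theorem, whose conclusion constrains the vertices outside the distinguished set as well as those inside it.

\begin{Theorem}[Rival and Sands~\cite{RS}]\label{thm-RS}
In every infinite graph there is an infinite set of vertices $H$ such that each vertex of the graph has zero, one, or infinitely many neighbors in $H$.
\end{Theorem}

Let $\rsg$ be the problem of producing $H$ from the graph. The main theorem of Fiori-Carones, Shafer, and Sold\`a~\cite{FSS} is that $\rsg \equivsW \wkl''$. Related work treats uncountable graphs~\cite{GV} and partial orders~\cite{FMSS}. We know of no earlier version for hypergraphs, either of Theorem~\ref{thm-RS} or of its classification.

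A \emph{hypergraph} is a pair $G = (V,E)$, where $E$ is a set of finite subsets of $V$, each of size at least two. It is \emph{$n$-uniform} if every edge has size $n$. For $v \in V$ and $H \subseteq V$, the \emph{degree of $v$ into $H$} is the supremum of the sizes of collections of edges that contain $v$, pairwise meet only in $v$, and otherwise lie in $H$. This is a relative form of the $\beta$-degree of hypergraph theory~\cite{Berge}. In a graph, it is the number of neighbors of $v$ in $H$. Section~\ref{sec-comb} proves the following.

\begin{Theorem}\label{thm-comb}
In every infinite hypergraph there is an infinite set of vertices $H$ such that the degree of each vertex into $H$ is zero, one, or infinite.
\end{Theorem}

For $n \geq 2$ and $k \geq 1$, let $\rsh^n_k$ be the problem of finding, in a given infinite $n$-uniform hypergraph, an infinite set $H$ into which every vertex has degree either at most $k$ or infinite. Thus $\rsh^2_1$ is $\rsg$. The threshold $k = 0$ is excluded because the corresponding statement is false for every $n$. Our main result identifies the degree of each of these problems.

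\begin{Theorem}\label{thm-main}
Let $n \geq 2$ and $k \geq 1$, and write $n - 1 = q(k+1) + r$ with $0 \leq r \leq k$. Then
\begin{align*}
\rsh^n_k \equivsW
\begin{cases}
\wkl^{(2q+1)} & \text{if $r = 0$}\\
\wkl^{(2q+2)} & \text{if $r = 1$}\\
\Lim^{(2q+2)} & \text{if $r \geq 2$.}
\end{cases}
\end{align*}
In particular, $\rsh^n_1 \equivsW \wkl^{(n)}$ for every $n \geq 2$, and $\rsh^2_k \equivsW \wkl''$ for every $k \geq 1$.
\end{Theorem}

Here $\Lim^{(j)}$ is the $j$th jump of the limit map. The theorem of~\cite{FSS} is the upper left entry of the following table.
\begin{align*}
\begin{array}{c|ccccccc}
 & n=2 & n=3 & n=4 & n=5 & n=6 & n=7 & n=8\\ \hline
k=1 & \wkl^{(2)} & \wkl^{(3)} & \wkl^{(4)} & \wkl^{(5)} & \wkl^{(6)} & \wkl^{(7)} & \wkl^{(8)}\\
k=2 & \wkl^{(2)} & \Lim^{(2)} & \wkl^{(3)} & \wkl^{(4)} & \Lim^{(4)} & \wkl^{(5)} & \wkl^{(6)}\\
k=3 & \wkl^{(2)} & \Lim^{(2)} & \Lim^{(2)} & \wkl^{(3)} & \wkl^{(4)} & \Lim^{(4)} & \Lim^{(4)}
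\end{array}
\end{align*}

The period $k+1$ has an explanation on each side of the equivalence. In Section~\ref{sec-upper} we build solutions $k$ vertices at a time, and we show that two Turing jumps remove $k+1$ vertices from the edges. In Section~\ref{sec-lower} we use edges to certify arithmetical sentences. There an existential quantifier uses up one vertex of an edge, and a universal quantifier uses up $k$.

Sections~\ref{sec-ads} and~\ref{sec-weak} are independent of the rest. They sharpen two further results of~\cite{FSS} to their optimal forms, which answers Questions~5.3 and~7.16 of that paper. Throughout, numbered references to~\cite{FSS} follow its arXiv version.

In summary, we prove the following.
\begin{itemize}
\item The Rival--Sands theorem holds for all hypergraphs with finite edges (Theorem~\ref{thm-comb}).

\medskip

\item The strong Weihrauch degree of $\rsh^n_k$ is determined for all $n$ and $k$ (Theorem~\ref{thm-main}). For $k = 1$, one instance has the uniform strength of countably many parallel instances of Ramsey's theorem for $n$-tuples (Corollary~\ref{cor-RT}).

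\medskip

\item The pigeonhole principle for $\ell$ colors Weihrauch reduces to the ascending/descending sequence principle if and only if $\ell \leq 3$ (Theorem~\ref{thm-ads}).

\medskip

\item Exactly three consecutive applications of the weak Rival--Sands theorem are needed to solve Ramsey's theorem for pairs (Theorem~\ref{thm-weak}).
\end{itemize}

Several ingredients come from earlier work. The case division in Theorem~\ref{thm-comb} follows the proof of~\cite[Theorem~3.2]{FSS}, and the hypergraph in Lemma~\ref{lem-coding} is adapted from the graph in~\cite[Lemma~6.9]{FSS}. For $n = 2$ we quote the upper bound of~\cite{FSS}. Lowering the dimension by end-homogeneous sets and coding jumps into sparse sets both go back to Jockusch~\cite{Jockusch}. Our use of PA degrees to choose infinite sets follows Jockusch and Stephan~\cite{JSt}, and iterated low basis arguments appear in~\cite{CJS, BR}.

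\section{Weihrauch degrees preliminaries}\label{sec-prelim}

See~\cite{BGP} for background. A \emph{problem} $\mc{F}$ assigns a nonempty set of solutions in $\omega^\omega$ to each of its instances in $\omega^\omega$, and countable objects are coded in the usual way. We write $\mc{F} \leqW \mc{G}$ if there are Turing functionals $\Phi$ and $\Psi$ such that, for each $\mc{F}$-instance $p$, $\Phi(p)$ is a $\mc{G}$-instance and $\Psi(p, g)$ solves $p$ whenever $g$ solves $\Phi(p)$. We write $\mc{F} \leqsW \mc{G}$ if $\Psi$ can do without $p$.

A \emph{$\Delta^0_2$-approximation} to $f$ is a function $h$ with $f(\ell) = \lim_t h(\ell,t)$ for all $\ell$. The problem $\Lim$ produces $f$ from $h$, and $\wkl$ produces a path through an infinite binary tree. The \emph{jump} $\mc{F}'$ is $\mc{F}$ with its instances given by $\Delta^0_2$-approximations.

Write $P \gg X$ if $P \in 2^\omega$ and $P(e) \neq \Phi_e(X)(e)$ whenever the latter converges. We work with the following descriptions of the degrees in Theorem~\ref{thm-main}.
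\begin{itemize}
\item $\wkl^{(j)}$ is strongly Weihrauch equivalent to the problem of finding a $P \gg p^{(j)}$ given $p$~\cite[Lemma~4.13]{FSS}.
\item $\Lim^{(j)}$ is strongly Weihrauch equivalent to $p \mapsto p^{(j+1)}$, by the uniform limit lemma.
\end{itemize}
These degrees satisfy $\wkl^{(j)} \ltW \Lim^{(j)} \ltW \wkl^{(j+1)}$~\cite[Section~2]{BR}.

We also need three standard facts, each of which holds uniformly in the oracles and indices involved.
\begin{enumerate}[(U1)]
\item If $P \gg X$, then $P$ computes $X$, a path through any infinite $X$-recursive binary tree, and a $P_0 \gg Y$ for any $Y \leqT X$.
\item If $P \gg X$, then $P$ can select an entry from any nonempty finite list of $\Pi^0_1(X)$ statements so that the selected statement is true whenever some entry is true.
\item For each $X$ there is a $Q \gg X$ with $Q' \leqT X'$.
\end{enumerate}
Fact (U2) follows from (U1) by discarding statements as they are refuted, except for the last one remaining. Fact (U3) is the low basis theorem~\cite{JSo}. All the constructions in Sections~\ref{sec-upper} and~\ref{sec-lower} are uniform in the same sense.

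\section{The Rival--Sands theorem for hypergraphs}\label{sec-comb}

A \emph{family} is a collection of nonempty finite sets. For a family $\mc{L}$, let $\mc{L} \rst H$ consist of the members contained in $H$, and let $\nu(\mc{L})$ be the supremum of the sizes of pairwise disjoint subfamilies. A \emph{transversal} of $\mc{L}$ is a set meeting every member, so it has size at least $\nu(\mc{L})$. Call $\mc{L}$ \emph{large} if $\nu(\mc{L})$ is infinite or, equivalently, if $\mc{L}$ has no finite transversal. A family of subsets of $\omega$ is large exactly when its members have arbitrarily large minima.

The \emph{link} of a vertex $v$ is the family $L(v) = \{e \setminus \{v\} : v \in e \in E\}$. The degree of $v$ into $H$ is then $\nu(L(v) \rst H)$.

We use Galvin's lemma~\cite{GP}: for every family $\mc{L}$, every countably infinite set has an infinite subset $N$ such that either $N$ contains no member of $\mc{L}$ or every infinite subset of $N$ contains one. Call such an $N$ \emph{homogeneous} for $\mc{L}$.

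\begin{proof}[Proof of Theorem~\ref{thm-comb}]
Let $F$ be the set of vertices whose links are not large, and fix a finite transversal $T(v)$ of $L(v)$ for each $v \in F$. If $F$ is finite, let $H = V \setminus \bigcup_{v \in F} T(v)$. Vertices in $F$ have degree zero into $H$, and the others have infinite degree.

Suppose that $F$ is infinite. Choose distinct $z_0, z_1, \dots \in F$ with $z_\ell \notin T(z_j)$ whenever $j < \ell$, and order $Z = \{z_0, z_1, \dots\}$ by index. If $s \in L(v) \rst Z$ has first element $z$, then $T(z)$ meets $(s \cup \{v\}) \setminus \{z\}$ but misses $s \setminus \{z\}$. Hence $v \in T(z)$.

Let $Z_0 = Z$. Given $Z_\ell$, let $h_\ell$ be its first element, and choose an infinite $Z_{\ell+1} \subseteq Z_\ell \setminus \{h_\ell\}$ that is homogeneous for $L(v)$ for each of the finitely many $v \in T(h_\ell)$. Let $H = \{h_0, h_1, \dots\}$.

Consider a $v$ with $L(v) \rst H \neq \emptyset$, and let $\ell$ be least with $v \in T(h_\ell)$. All members of $L(v) \rst H$ lie in $\{h_\ell\} \cup Z_{\ell+1}$. If $Z_{\ell+1}$ contains no member of $L(v)$, then $\{h_\ell\}$ is a transversal of $L(v) \rst H$, and the degree is one. Otherwise every tail of $H$ contains a member of $L(v)$, and the degree is infinite.
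\end{proof}

The option ``one'' cannot be dropped for any $n$. Take as edges the $n$-element subsets of $\omega$ whose two least elements have the form $2j$ and $2j+1$. No link is large. However, if an infinite $H$ contains one of $2j$ and $2j+1$, then the other has positive degree into $H$.

From now on, vertices are natural numbers. As in~\cite{FSS}, we consider a refined problem alongside the basic one.

\begin{Definition}
Let $n \geq 2$ and $k \geq 1$.
\begin{itemize}
\item $\rsh^n_k$ is the following problem.
\begin{itemize}
\item Input/instance: An infinite $n$-uniform hypergraph $(V,E)$.
\item Output/solution: An infinite $H \subseteq V$ such that, for each $v \in V$, either $L(v) \rst H$ is large or $\nu(L(v) \rst H) \leq k$.
\end{itemize}

\medskip

\item $\rshr^n_k$ is the following problem.
\begin{itemize}
\item Input/instance: An infinite hypergraph $(V,E)$ whose edges have size at most $n$.
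\item Output/solution: An infinite $H \subseteq V$ such that, for each $v \in V$, the family $L(v) \rst H$ either is large or has a transversal of size at most $k$; and, for each $v \in H$, it is either large or empty.
\end{itemize}
\end{itemize}
\end{Definition}

Clearly $\rsh^n_k \leqsW \rshr^n_k$. We prove the upper bounds for $\rshr^n_k$ and the lower bounds for $\rsh^n_k$.

\section{Upper bounds in the Weihrauch degrees}\label{sec-upper}

Fix $k \geq 1$. A \emph{block} is a nonempty subset of $\omega$ of size at most $k$. For finite sets, $s < t$ means that every element of $s$ is below every element of $t$. We first solve an auxiliary problem about sequences of families.

\begin{Definition}
A \emph{system} consists of an infinite $Z \subseteq \omega$, families $\mc{L}_i$ ($i \in \omega$) of subsets of $Z$ such that $\min s > i$ for all $s \in \mc{L}_i$, and families $\mc{K}_j$ ($j \in \omega$) of blocks contained in $Z$. It has \emph{rank at most $m$} if the members of the $\mc{L}_i$ have size at most $m$. It is \emph{$X$-r.e.}\ if $Z \leqT X$ and the families are uniformly $\Sigma^0_1(X)$. A \emph{solution} is an infinite $H \subseteq Z$ such that
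\begin{itemize}
\item each $\mc{L}_i \rst H$ either is large or has a transversal of size at most $k$, and
\item $\mc{K}_j \rst H$ is large whenever $\mc{K}_j$ is large.
\end{itemize}
\end{Definition}

The $\mc{K}_j$ serve to carry the induction. Adding the family of singletons of $Z$ to them does not change the solutions, so we may always assume that $\mc{K}_0$ is large. Notice that $X''$ decides whether a $\Sigma^0_1(X)$ family is large. If it is not, then $X''$ finds a bound on the minima of its members.

\begin{Lemma}\label{lem-base}
Every $X$-r.e.\ system of rank at most $k$ has a solution recursive in $X''$.
\end{Lemma}

\begin{proof}
All the families in the system consist of blocks. Using $X''$, choose blocks $B_0 < B_1 < \cdots$ in $Z$ so that each large $\mc{L}_i$ and each large $\mc{K}_j$ contains infinitely many of them. When choosing $B_{\ell+1}$, also require that $\min B_{\ell+1}$ exceed the minima of all members of those $\mc{L}_i$ with $i < \max B_\ell$ that are not large. Let $H = \bigcup_\ell B_\ell$.

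Suppose that $\mc{L}_i$ is not large, and let $a$ be least with $\max B_a > i$. Every $s \in \mc{L}_i \rst H$ satisfies $i < \min s < \min B_{a+1}$, so $\min s \in B_a$. Thus $B_a$ is a transversal of $\mc{L}_i \rst H$.
\end{proof}

The next lemma deals with $\Pi^0_2(X)$ families, whose largeness cannot be decided at the level of $X''$. We avoid each such family for as long as possible. When it becomes impossible to avoid several of them at once, a $P \gg X''$ selects one that can safely be visited infinitely often.

\begin{Lemma}\label{lem-select}
Let $P \gg X''$. Let $(\mc{C}_j)$ be uniformly $\Pi^0_2(X)$ families of blocks, let $(\mc{K}_j)$ be uniformly $\Sigma^0_1(X)$ families of blocks with $\mc{K}_0$ large, and let $g \leqT X''$ satisfy $g(x) \geq x$ for all $x$. Then $P$ computes a sequence $B_0, B_1, \dots$ of blocks from $\bigcup_j \mc{K}_j$ such that
\begin{enumerate}
\item $\min B_{\ell+1} > g(\max B_\ell)$ for all $\ell$;
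\item each large $\mc{K}_j$ contains infinitely many of these blocks; and
\item\label{it-again} if $B_{\ell+1} \in \mc{C}_j$ and $j \leq g(\max B_\ell)$, then $\mc{C}_j$ contains infinitely many of these blocks.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (U3), take $Q \gg X'$ with $Q' \leqT X''$. The $\mc{C}_j$ are uniformly $\Pi^0_1(X')$. So by (U2), $Q$ computes a function $f$ that assigns an $f(J,B) \in J$ to each nonempty finite $J$ and each block $B$, in such a way that $B \in \mc{C}_{f(J,B)}$ whenever $B \in \bigcup_{j \in J} \mc{C}_j$.

We maintain a finite queue of large $Q$-recursive families, given by indices, and a finite set of \emph{released} numbers. Both are initially empty. At stage $\ell$, append $\mc{K}_\ell$ to the queue if it is large. Let $\mc{X}$ be the family at the front of the queue, and move it to the back. Let $t = g(\max B_{\ell-1})$, or let $t = 0$ if $\ell = 0$. Let $J$ be the set of unreleased $j \leq t$, and ask whether
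\begin{align*}
(\exists B \in \mc{X})\bigl[\min B > t \wedge (\forall j \in J)(B \notin \mc{C}_j)\bigr].
\end{align*}
This question is $\Sigma^0_1(Q)$, so $X''$ answers it. If the answer is yes, let $B_\ell$ be the first such $B$ found, and end the stage.

If the answer is no, then $J \neq \emptyset$ because $\mc{X}$ is large. For $j \in J$, let
\begin{align*}
\mc{X}_j = \{B \in \mc{X} : \min B > t \wedge f(J,B) = j\}.
\end{align*}
Then $\mc{X}_j \subseteq \mc{C}_j$ for each $j \in J$, and at least one $\mc{X}_j$ is large. The largeness of $\mc{X}_j$ is $\Pi^0_2(Q)$ and hence $\Pi^0_1(X'')$. By (U2), $P$ selects a $j$ for which $\mc{X}_j$ is large. Release $j$, append $\mc{X}_j$ to the queue, remove $j$ from $J$, and ask the question again for the same $\mc{X}$. The stage ends because $J$ shrinks each time.

Every family that enters the queue reaches its front infinitely often and so contains infinitely many of the chosen blocks. This gives (2), and (1) is immediate. Under the hypothesis of (3), $j$ was released before $B_{\ell+1}$ was chosen, so a subfamily of $\mc{C}_j$ entered the queue.
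\end{proof}

\begin{Lemma}\label{lem-reduce}
Let $P \gg X''$, and consider an $X$-r.e.\ system of rank at most $m$, where $m \geq k+1$.
\begin{enumerate}
\item If $m = k+1$, then $P$ computes a solution.
\item If $m > k+1$, then there is a $P$-r.e.\ system of rank at most $m - k - 1$ whose solutions all solve the given system.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i \in \omega$ and finite $s \subseteq Z$, possibly empty, define families of blocks contained in $Z$ by
\begin{align*}
\mc{E}(i,s) &= \{t : s < t \text{ and } s \cup t \in \mc{L}_i\},\\
\mc{C}(i,s) &= \{B : s < B \text{ and $\mc{E}(i, s \cup u)$ is large for some nonempty } u \subseteq B\}.
\end{align*}
These are uniformly $\Sigma^0_1(X)$ and $\Pi^0_2(X)$, respectively. Number the pairs $(i,s)$ effectively. Choose $g \leqT X''$ with $g(x) \geq x$ so that the following hold for all $i \leq x$ and $s \subseteq Z \cap [0,x]$. The number of $(i,s)$ is at most $g(x)$; and if $\mc{E}(i,s)$ is not large, then each of its members has minimum at most $g(x)$.

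Apply Lemma~\ref{lem-select} to $g$, to the families $\mc{C}(i,s)$, and to a list of all the $\mc{K}_j$ and all the $\mc{E}(i,s)$. Let $Y = \bigcup_\ell B_\ell$, which is a $P$-recursive subset of $Z$. Let $\mc{D}(i,s)$ be the family of those $B_\ell$ that belong to $\mc{C}(i,s)$, and let $a(i)$ be least with $\max B_{a(i)} > i$. Call $s$ \emph{$i$-extendible} if there is an $\ell \geq a(i)$ with
\begin{align*}
s \subseteq B_0 \cup \dots \cup B_\ell \quad\text{and}\quad B_{\ell+1} \in \mc{C}(i,s).
\end{align*}
This property is $\Sigma^0_1(P)$. By Lemma~\ref{lem-select}(\ref{it-again}), it implies that $\mc{D}(i,s)$ is large.

We claim that each $e \in \mc{L}_i \rst Y$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $e$ meets $B_{a(i)}$.
\item $\mc{E}(i,\emptyset)$ is large.
\item Some $s \subseteq e$ with $0 \leq |s| \leq m - k - 1$ is $i$-extendible.
\end{enumerate}
Suppose that (a) fails. Since $\min e > i$, all of $e$ lies in blocks after $B_{a(i)}$. If $|e| \leq k$, then $e \in \mc{E}(i,\emptyset)$ and $\min e > g(\max B_{a(i)})$, so (b) holds. Otherwise, let $\ell$ be greatest such that more than $k$ elements of $e$ lie in $B_\ell \cup B_{\ell+1} \cup \cdots$. Let $s$, $u$, and $t$ be the parts of $e$ before, in, and after $B_\ell$. By the choice of $\ell$, we have $u \neq \emptyset$, $|t| \leq k$, and $|u| + |t| \geq k+1$. It follows that $\ell > a(i)$, that $|s| \leq m-k-1$, and that $t \neq \emptyset$ because $|u| \leq k$. Now $t \in \mc{E}(i, s \cup u)$ and $\min t > g(\max B_\ell)$, so $\mc{E}(i, s \cup u)$ is large. Thus $B_\ell \in \mc{C}(i,s)$, and (c) holds.

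Call $H \subseteq Y$ \emph{rich} if every large family among the $\mc{K}_j \rst Y$, the $\mc{E}(i,s) \rst Y$, and the $\mc{D}(i,s)$ remains large when restricted to $H$. The set $Y$ itself is rich. If $H$ is rich, then every large $\mc{K}_j$ or $\mc{E}(i,s)$ is large on $H$, by Lemma~\ref{lem-select}(2). Moreover:
\begin{itemize}
\item[($\dagger$)] If $H$ is rich and $s \subseteq H$ is $i$-extendible, then there are nonempty $w$ with arbitrarily large minima such that $s \cup w \in \mc{L}_i \rst H$.
\end{itemize}
To see this, take an arbitrarily late $B \in \mc{D}(i,s) \rst H$, then a nonempty $u \subseteq B$ with $\mc{E}(i, s \cup u)$ large, then a $t \in \mc{E}(i, s \cup u) \rst H$, and let $w = u \cup t$. In particular, if $H$ is rich and either (b) holds or $\emptyset$ is $i$-extendible, then $\mc{L}_i \rst H$ is large.

If $m = k+1$, then $s = \emptyset$ in (c). So for each $i$, either $\mc{L}_i \rst Y$ is large or $B_{a(i)}$ is a transversal of it. Thus $Y$ is a solution.

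If $m > k+1$, form a system on $Y$ whose families of blocks are those in the definition of richness and whose other families are
\begin{align*}
\mc{L}^*_i = \{s : \text{$s$ is $i$-extendible},\ 1 \leq |s| \leq m-k-1,\ \min s > i\} \cup \{\{x\} : x \in B_{a(i)},\ x > i\}.
\end{align*}
Let $H$ solve this system. Then $H$ is rich. Suppose that $\mc{L}_i \rst H$ is not large. By ($\dagger$), $\mc{L}^*_i \rst H$ is not large either, so it has a transversal of size at most $k$. Also, (b) fails and $\emptyset$ is not $i$-extendible. By the claim, every member of $\mc{L}_i \rst H$ therefore contains a member of $\mc{L}^*_i \rst H$. So the same transversal works for $\mc{L}_i \rst H$.
\end{proof}

\begin{Proposition}\label{prop-systems}
Consider an $X$-r.e.\ system of rank at most $m$.
\begin{enumerate}
\item If $m = q(k+1) + k$, then $X^{(2q+2)}$ computes a solution.
\item If $m = (q+1)(k+1)$, then every $P \gg X^{(2q+2)}$ computes a solution.
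\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $q$. The case $q = 0$ is given by Lemmas~\ref{lem-base} and~\ref{lem-reduce}(1). For $q \geq 1$, take $Q \gg X''$ with $Q' \leqT X'''$. Lemma~\ref{lem-reduce}(2) gives a $Q$-r.e.\ system of rank at most $m-k-1$. Since $Q^{(2q)} \leqT X^{(2q+2)}$, the induction hypothesis and (U1) finish the proof.
\end{proof}

For the residue $r = 1$, we first lower the rank by one at the cost of a single jump. Call a system \emph{plain} if all its $\mc{K}_j$ are empty.

\begin{Lemma}\label{lem-one}
Let $P \gg X'$ and $m \geq 2$. Consider a plain system of rank at most $m$ in which $Z$ and the sequence $(\mc{L}_i)$ are recursive in $X$. Then there is a $P$-r.e.\ system of rank at most $m-1$ whose solutions all solve the given system.
\end{Lemma}

\begin{proof}
For $i \in \omega$ and finite $s \subseteq Z$, let $A(i,s) = \{z \in Z : s < \{z\} \text{ and } s \cup \{z\} \in \mc{L}_i\}$. List these sets as $A_0, A_1, \dots$. Consider the binary strings $\sigma$ for which some $z \in Z$ with $z > |\sigma|$ satisfies $z \in A_j \leftrightarrow \sigma(j) = 1$ for all $j < |\sigma|$. They form an infinite $X'$-recursive tree, so $P$ computes a path. Let $\chi(i,s)$ be its bit for $A(i,s)$.

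Using $P$, choose $y_0 < y_1 < \cdots$ in $Z$ so that $y_{\ell+1} \in A(i,s) \leftrightarrow \chi(i,s) = 1$ for all $i \leq y_\ell$ and $s \subseteq Z \cap [0,y_\ell]$. Let $Y = \{y_0, y_1, \dots\}$, and let $y(i)$ be the least element of $Y$ above $i$. Form the plain system on $Y$ with
\begin{align*}
\mc{L}^*_i = \{s \subseteq Y : s \neq \emptyset,\ \min s > i,\ \chi(i,s) = 1\} \cup \{\{y(i)\}\}.
\end{align*}
Its rank is at most $m-1$, because $\chi(i,s) = 1$ implies that $A(i,s) \neq \emptyset$.

Let $H$ solve this system. If $\chi(i,\emptyset) = 1$ or $\mc{L}^*_i \rst H$ is large, then $\mc{L}_i \rst H$ is large. Otherwise, consider an $e \in \mc{L}_i \rst H$. If $|e| = 1$, then $e = \{y(i)\}$. If $|e| \geq 2$, then $e \setminus \{\max e\} \in \mc{L}^*_i$. So every transversal of $\mc{L}^*_i \rst H$ is a transversal of $\mc{L}_i \rst H$.
\end{proof}

\begin{Proposition}\label{prop-upper}
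With $n$, $k$, $q$, and $r$ as in Theorem~\ref{thm-main}, $\rshr^n_k$ strongly Weihrauch reduces to $\wkl^{(2q+1)}$ if $r = 0$, to $\wkl^{(2q+2)}$ if $r = 1$, and to $\Lim^{(2q+2)}$ if $r \geq 2$.
\end{Proposition}

\begin{proof}
The problem $\rshr^2_1$ is the refined Rival--Sands problem for graphs, which strongly reduces to $\wkl''$ by~\cite[Lemmas~4.13 and~6.3]{FSS}. This settles the case $n = 2$ for all $k$.

Let $n \geq 3$, and let $G = (V,E)$ be an instance. In the three cases, our oracle is a $P \gg G^{(2q+1)}$ with $q \geq 1$, a $P \gg G^{(2q+2)}$ with $q \geq 1$, or the set $G^{(2q+3)}$. Each of these uniformly computes $G'''$. The set $F = \{v \in V : \text{$L(v)$ is not large}\}$ is $\Sigma^0_2(G)$, so $G'''$ decides whether it is finite. If it is, then $G'''$ finds a $b$ that bounds the minima of all members of $L(v)$ for all $v \in F$. In this case $\{v \in V : v > b\}$ is a solution.

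Suppose that $F$ is infinite, and let $X = G'$. Then $X$ computes $z_0 < z_1 < \cdots$ in $F$ such that every member of $L(z_\ell)$ has minimum below $z_{\ell+1}$. Let $Z^- = \{z_0, z_1, \dots\}$. This set contains no edge, as one sees by considering the link of the least element of such an edge. Furthermore, suppose that $s \in L(v) \rst Z^-$ has minimum $z_\ell$. Then $(s \cup \{v\}) \setminus \{z_\ell\}$ has an element below $z_{\ell+1}$, and this element must be $v$.

For $s \subseteq Z^-$, write $s^+ = \{z_{\ell+1} : z_\ell \in s\}$. By the previous paragraph, the set $Z = \{z_1, z_2, \dots\}$ and the families
\begin{align*}
\mc{L}_v = \{s^+ : s \in L(v) \rst Z^-\}
\end{align*}
form a plain $X$-recursive system of rank at most $n-1$. (Put $\mc{L}_v = \emptyset$ for $v \notin V$.) If $H^+$ solves this system, then $H$ is an $\rshr^n_k$-solution to $G$, with $L(v) \rst H = \emptyset$ for $v \in H$.

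It remains to solve the system. If $r = 0$, then by Proposition~\ref{prop-systems}(2), any $P \gg X^{(2q)} = G^{(2q+1)}$ suffices. If $r \geq 2$, then by Proposition~\ref{prop-systems}(1), $X^{(2q+2)} = G^{(2q+3)}$ suffices. If $r = 1$, take $Q \gg X'$ with $Q' \leqT X''$. Lemma~\ref{lem-one} gives a $Q$-r.e.\ system of rank at most $q(k+1)$. Since $Q^{(2q)} \leqT G^{(2q+2)}$, Proposition~\ref{prop-systems}(2) shows that any $P \gg G^{(2q+2)}$ suffices.
\end{proof}

\section{Lower bounds in the Weihrauch degrees}\label{sec-lower}

Fix $n \geq 2$ and $k \geq 1$, and let $m = n-1$.

\begin{Definition}
A \emph{test sequence} is a sequence $(\mc{T}_i)$ of families of $m$-element subsets of $\omega$ such that $\min s > i$ for all $s \in \mc{T}_i$. An infinite $D \subseteq \omega$ \emph{passes} the sequence if, for every $i$, $\nu(\mc{T}_i \rst D) > k$ implies that $\mc{T}_i \rst D$ is large.
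\end{Definition}

We first show that $\rsh^n_k$ can pass a test sequence that is given only in the limit. We then extract information from sets that pass suitable tests.

\begin{Lemma}\label{lem-coding}
From $\Delta^0_2$-approximations to a set $X$ and a test sequence $(\mc{T}_i)$, one can uniformly compute an $n$-uniform hypergraph on $\omega$ such that every $\rsh^n_k$-solution uniformly computes $X$ and a set $D$ that passes $(\mc{T}_i)$.
\end{Lemma}

\begin{proof}
Let $f(\ell)$ code $X(\ell)$ together with the finite set $\{(i,s) : s \in \mc{T}_i \wedge \max s = \ell+1\}$. The given approximations yield a $\Delta^0_2$-approximation $h$ to $f$. Let $\mu(\ell) = \la f(\ell), t_\ell \ra$, where $t_\ell$ is the least stage from which $h(\ell, \cdot)$ is constant. Call $\rho \in \omega^{<\omega}$ \emph{true} if it is an initial segment of $\mu$, and \emph{false} otherwise. The false strings can be enumerated from $h$. We read any string $\rho$ as a guess at $\mu \rst |\rho|$. It thereby asserts or denies $s \in \mc{T}_i$ for each $i$ and each $s$ with $\max s \leq |\rho|$, and it does so correctly if it is true.

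Fix a recursive bijection $\rho \mapsto \code{\rho}$ from $\omega^{<\omega}$ to $\omega$ that increases under proper extension, so that $\code{\rho} \geq |\rho|$. Divide $\omega$ into the vertices $w_j = 3j$, $x_\rho = 3\code{\rho} + 1$, and $y_i = 3i+2$. Declare $\{a_1 < \dots < a_n\}$ to be an edge if one of the following holds.
\begin{enumerate}[(E1)]
\item $a_1$ is a $w$-vertex and $a_2$ is an $x$-vertex.
\item $a_1 = x_\rho$, and $\rho$ is enumerated as false by stage $a_2$.
\item $a_1$ is a $y$-vertex and $a_2$ is a $w$-vertex.
\item $a_1 = y_i$ and $(a_2, \dots, a_n) = (x_{\rho_1}, \dots, x_{\rho_m})$, where $\rho_1 \subsetneq \dots \subsetneq \rho_m$ and $\rho_m$ asserts that $\{|\rho_1|, \dots, |\rho_m|\} \in \mc{T}_i$.
\end{enumerate}

Let $H$ be a solution. We make two observations. First, whether $L(v) \rst H$ is large depends only on the edges with least element $v$, because all other members of $L(v)$ meet $[0,v)$. Second, suppose that there are $k+1$ vertices $a \in H$ below $v$ for which $(a_1,a_2) = (a,v)$ satisfies one of (E1)--(E3). Padding these vertices with disjoint sets of $n-2$ later elements of $H$ gives $\nu(L(v) \rst H) > k$. Hence $L(v) \rst H$ is large.

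If $\rho$ is true, then $x_\rho$ is the least element of no edge, so its link is not large. It follows that $H$ contains at most $k$ vertices that are $w$-vertices or false $x$-vertices. Otherwise, the second observation would apply to $v = x_\rho$ for a sufficiently long true $\rho$.

Next, $H$ contains infinitely many $x$-vertices. If not, then it contains infinitely many $y$-vertices. Let $w$ be a $w$-vertex above $k+1$ of them. Then $L(w) \rst H$ is large by the second observation. But every edge with least element $w$ contains an $x$-vertex, so $L(w) \rst H$ is not large by the first.

Therefore $\rho$ is true if and only if $H$ contains more than $k$ vertices $x_{\rho'}$ with $\rho \subseteq \rho'$. Searching for such a $\rho$ of each length, $H$ computes $\mu$. It thus computes $X$ and the infinite set $D = \{\ell : x_{\mu \rst \ell} \in H\}$.

Suppose that $\nu(\mc{T}_i \rst D) > k$. Since $y_i < x_{\mu \rst \ell}$ whenever $i < \ell$, rule (E4) gives $\nu(L(y_i) \rst H) > k$. So $L(y_i) \rst H$ is large. Any of its members with sufficiently large minimum comes from an edge with least element $y_i$ and contains no $w$-vertex and no false $x$-vertex. Such a member comes from (E4) applied to true strings. Hence $\mc{T}_i \rst D$ is large.
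\end{proof}

Now fix a set $X$. A \emph{sentence} is an arithmetical sentence with parameter $X$ that consists of alternating quantifiers followed by a bounded formula. It is $\Sigma_j$ or $\Pi_j$ according to its exact prefix, and $\neg\varphi$ denotes the dual prenex form of $\varphi$. The \emph{instances} of $\exists b\,\psi(b)$ and of $\forall b\,\psi(b)$ are the sentences $\psi(0), \psi(1), \dots$. We identify sentences with their G\"odel numbers, which we take to be even. The set of true $\Sigma_j$ sentences is uniformly Turing equivalent to $X^{(j)}$.

Define the \emph{cost} $\lambda(\varphi)$ to be the number of existential quantifiers in the prefix of $\varphi$ plus $k$ times the number of universal ones. Let $\sigma_j$ and $\pi_j$ be the costs of $\Sigma_j$ and $\Pi_j$ sentences. Then
\begin{align}\label{eq-cost}
\sigma_{2q} = \pi_{2q} = q(k+1), \qquad \sigma_{2q+1} = q(k+1) + 1, \qquad \pi_{2q+1} = q(k+1) + k.
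\end{align}

\begin{Definition}
For a sentence $\varphi$ and an increasing tuple $(x_0, \dots, x_c)$ with $\varphi < x_0$ and $c \geq \lambda(\varphi)$, we define by recursion when the tuple \emph{certifies} $\varphi$.
\begin{itemize}
\item If $\varphi$ is bounded, then the tuple certifies $\varphi$ when $\varphi$ is true.
\item If $\varphi$ is existential, then the tuple certifies $\varphi$ when $(x_1, \dots, x_c)$ certifies some instance of $\varphi$ that is below $x_1$.
\item If $\varphi$ is universal, then the tuple certifies $\varphi$ when $(x_k, \dots, x_c)$ certifies every instance of $\varphi$ that is below $x_k$.
\end{itemize}
For each universal $\varphi$ whose instances have cost less than $m$, let $\mc{T}_\varphi$ be the family of all $\{x_0 < \dots < x_{m-1}\}$ such that $\varphi < x_0$ and $(x_0, \dots, x_{m-1})$ certifies every instance of $\varphi$ that is below $x_0$. For all other even $i$, let $\mc{T}_i = \emptyset$.
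\end{Definition}

Certification and the families $\mc{T}_\varphi$ are uniformly recursive in $X$. Say that \emph{almost every tuple starting at $x_0$} has a property if the property holds under the quantifiers $(\forall^\infty x_1) \cdots (\forall^\infty x_c)$, where $\forall^\infty$ means ``for all but finitely many.'' This notion is closed under finite conjunctions. We use it through the following observation.
\begin{itemize}
\item[($*$)] Let $D$ be infinite, let $S \subseteq D$, and suppose that for each $x_0 \in S$, almost every $m$-tuple starting at $x_0$ belongs to $\mc{T}$. Then $\nu(\mc{T} \rst D) \geq |S|$.
\end{itemize}
Indeed, any finitely many elements of $S$ can be completed, one after another, to disjoint members of $\mc{T}$ by using sufficiently late elements of $D$.

\begin{Lemma}\label{lem-cert}
Let $D$ pass a test sequence whose even terms are as defined above.
\begin{enumerate}
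\item If $\varphi$ is true, $\varphi < x_0$, and $c \geq \lambda(\varphi)$, then almost every tuple $(x_0, \dots, x_c)$ starting at $x_0$ certifies $\varphi$.
\item If $\lambda(\varphi) < m$ and a tuple from $D$ certifies $\varphi$, then $\varphi$ is true.
\item If $\varphi$ is universal and its instances have cost less than $m$, then $\varphi$ is true if and only if $\nu(\mc{T}_\varphi \rst D) > k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (1) by induction on the number of quantifiers. The bounded case is trivial. If $\varphi$ is existential, then almost every $x_1$ exceeds a true instance, and we apply the induction hypothesis at $x_1$. If $\varphi$ is universal, then for any $x_1 < \dots < x_k$ we apply the induction hypothesis at $x_k$ to the finitely many instances below $x_k$.

We prove (2) and (3) together by a second such induction. The bounded and existential cases of (2) are immediate. Let $\varphi$ be universal, with instances of cost less than $m$. If $\varphi$ is true, then (1) and ($*$) show that $\mc{T}_\varphi \rst D$ is large.

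Suppose that $\varphi$ is false, and let $d$ be its numerically least false instance. By the induction hypothesis, no tuple from $D$ certifies $d$. Thus every member of $\mc{T}_\varphi \rst D$ has minimum at most $d$. Since $D$ passes the tests, $\nu(\mc{T}_\varphi \rst D) \leq k$, which proves (3).

If $\varphi < x_0 \leq d$, then all the instances below $x_0$ are true, so by (1) almost every $m$-tuple starting at $x_0$ belongs to $\mc{T}_\varphi$. By ($*$), $D$ therefore has at most $k$ elements in the interval $(\varphi, d]$. Consequently, any increasing tuple $(x_0, \dots, x_c)$ from $D$ with $\varphi < x_0$ and $c \geq k$ has $x_k > d$. If this tuple certified $\varphi$, then $(x_k, \dots, x_c)$ would certify $d$, which is impossible. This proves (2).
\end{proof}

\begin{Lemma}\label{lem-decode}
Fix $j \geq 0$.
\begin{enumerate}
\item If $\sigma_j < m$, then $X$ uniformly computes a test sequence such that, for every $D$ passing it, $X \oplus D$ uniformly computes $X^{(j+1)}$.
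\item If $\sigma_j < m$ and $\pi_j < m$, then $X$ uniformly computes a test sequence such that, for every $D$ passing it, $X \oplus D$ uniformly computes a $P \gg X^{(j+1)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both parts, the even terms are those defined above.

For (1), let the odd terms be empty. The condition $\nu(\mc{T}_\varphi \rst D) > k$ is $\Sigma^0_1(X \oplus D)$. So by Lemma~\ref{lem-cert}(3), $X \oplus D$ enumerates the true $\Pi_{j+1}$ sentences. It likewise enumerates the true $\Pi_j$ sentences (directly, if $j = 0$), and hence the true $\Sigma_{j+1}$ sentences. It therefore decides the $\Sigma_{j+1}$ sentences.

For (2), let $F_x$ be the finite set of $\Sigma_j$ sentences $\varphi$ with $\varphi < x$ and $\neg\varphi < x$, and let $S_x$ consist of the true members of $F_x$. The set $X^{(j+1)}$ is uniformly r.e.\ in the set of true $\Sigma_j$ sentences. Given $S \subseteq F_x$, run this enumeration for $x$ steps, answering queries about members of $F_x$ according to $S$ and abandoning any computation that asks about another $\Sigma_j$ sentence. Let $A$ be the finite set enumerated. Put $h(e,x,S) = 1$ if $\Phi_e(A)(e)$ halts with output $0$ within $x$ steps, and put $h(e,x,S) = 0$ otherwise. For $S = S_x$, the sets $A$ converge pointwise to $X^{(j+1)}$ as $x$ grows. Hence
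\begin{align}\label{eq-dnr}
\text{if $\Phi_e(X^{(j+1)})(e)$ converges, then it differs from $h(e,x,S_x)$ for almost all $x$.}
\end{align}

For $e \in \omega$ and $i < 2$, let $\mc{T}_{4e+2i+1}$ consist of all $\{x_0 < \dots < x_{m-1}\}$ with $x_0 > 4e+2i+1$ for which there is an $S \subseteq F_{x_0}$ such that $h(e,x_0,S) = i$ and the tuple certifies each $\varphi \in S$ and the negation of each $\varphi \in F_{x_0} \setminus S$. This makes sense because $\sigma_j, \pi_j < m$.

Let $D$ pass the resulting sequence, and fix $e$. For some $i < 2$, infinitely many $x \in D$ have $h(e,x,S_x) = i$. By Lemma~\ref{lem-cert}(1) and ($*$), $\mc{T}_{4e+2i+1} \rst D$ is large for this $i$. So we may search for an $i < 2$ together with $k+1$ disjoint members of $\mc{T}_{4e+2i+1} \rst D$, and let $P(e)$ be the first $i$ found.

For this $i$, the family $\mc{T}_{4e+2i+1} \rst D$ is large because $D$ passes the tests. By Lemma~\ref{lem-cert}(2), the set $S$ witnessing that a tuple from $D$ belongs to this family must be $S_{x_0}$. Thus $h(e,x,S_x) = P(e)$ for infinitely many $x$, and~\eqref{eq-dnr} gives $P \gg X^{(j+1)}$.
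\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-upper} gives the upper bounds. For the lower bounds, let $p \in \omega^\omega$ and $X = p'$. Recall that $m = q(k+1) + r$, and use~\eqref{eq-cost} as follows.
\begin{itemize}
\item If $r = 0$, then $q \geq 1$ and $\sigma_{2q-1} \leq \pi_{2q-1} = m-1$. Lemma~\ref{lem-decode}(2) yields a $P \gg X^{(2q)} = p^{(2q+1)}$.
\item If $r = 1$, then $\sigma_{2q} = \pi_{2q} = m-1$. Lemma~\ref{lem-decode}(2) yields a $P \gg X^{(2q+1)} = p^{(2q+2)}$.
\item If $r \geq 2$, then $\sigma_{2q+1} < m$. Lemma~\ref{lem-decode}(1) yields $X^{(2q+2)} = p^{(2q+3)}$.
\end{itemize}
In each case, $p$ uniformly computes $\Delta^0_2$-approximations to $X$ and to the test sequence. Lemma~\ref{lem-coding} turns these into an instance of $\rsh^n_k$. Any solution uniformly computes $X$ and a set $D$ that passes the tests, without further access to $p$. It therefore uniformly computes the required output.
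\end{proof}

We close this section with some consequences. First, the proof shows that $\rsh^n_k \equivsW \rshr^n_k$, and that the degree is unchanged if the vertex set is required to be $\omega$.

Second, Brattka and Rakotoniaina proved that the parallelization $\widehat{\rt^n_2}$ of Ramsey's theorem for $n$-tuples and two colors is Weihrauch equivalent to $\wkl^{(n)}$~\cite[Corollary~4.18]{BR}. So the correspondence found in~\cite{FSS} for pairs holds in every dimension.

\begin{Corollary}\label{cor-RT}
$\rsh^n_1 \equivW \widehat{\rt^n_2}$ for every $n \geq 2$.
\end{Corollary}

Third, the strong equivalences translate directly into statements about Turing degrees.

\begin{Corollary}
Let $n$, $k$, $q$, and $r$ be as in Theorem~\ref{thm-main}. A Turing degree $\mathbf{b}$ computes solutions to all $\mathbf{a}$-recursive instances of $\rsh^n_k$ if and only if $\mathbf{b}$ is PA relative to $\mathbf{a}^{(2q+1)}$ when $r = 0$, is PA relative to $\mathbf{a}^{(2q+2)}$ when $r = 1$, and is above $\mathbf{a}^{(2q+3)}$ when $r \geq 2$.
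\end{Corollary}

Finally, Theorem~\ref{thm-comb} allows edges of unbounded size. By Theorem~\ref{thm-main}, the associated problem lies above every $\wkl^{(n)}$, but we have not determined its degree.

\begin{Question}
What is the Weihrauch degree of Theorem~\ref{thm-comb} for arbitrary countable hypergraphs? Is the theorem provable in $\mathsf{ATR}_0$?
\end{Question}

\section{The ascending/descending sequence principle versus four colors}\label{sec-ads}

The problem $\rt^1_\ell$ asks for an infinite monochromatic set for a coloring $c \colon \omega \to \ell$. The problem $\ads$ asks for an infinite subset of a given infinite linear order $L$ on which $<_L$ agrees with $<$ (an \emph{ascending sequence}) or with $>$ (a \emph{descending sequence}). By~\cite[Theorems~5.1 and~5.2]{FSS}, $\rt^1_3 \leqW \ads$ and $\rt^1_5 \nleqW \ads$. We settle the remaining case. The first half of the proof is the ``phase~II'' argument of~\cite[Theorem~5.2]{FSS}. The second half shows that this phase can be entered after giving up only one color instead of two.

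\begin{Theorem}\label{thm-ads}
$\rt^1_4 \nleqW \ads$. Hence $\rt^1_\ell \leqW \ads$ if and only if $\ell \leq 3$.
\end{Theorem}

\begin{proof}
Suppose otherwise. Then there are functionals $\Phi$ and $\Psi$ such that $L_c = \Phi(c)$ is an infinite linear order for each $c \in 4^\omega$, and $\Psi(c,S)$ is a color occurring infinitely often in $c$ for each $\ads$-solution $S$ to $L_c$. Words such as ``below'' and ``least'' refer to this linear order.

For $\rho \in 4^{<\omega}$, let $[0,\ell)$ be the longest initial segment of $[0,|\rho|)$ on which $\Phi(\rho)$ determines the domain and the order within $|\rho|$ steps. Call $x$ an \emph{$i$-up point} of $\rho$ if $x$ is the last element of a finite ascending sequence having a characteristic string $\sigma$ with $|\sigma| \leq \ell$ such that $\Psi(\rho,\sigma)$ outputs $i$ within $|\rho|$ steps. Define \emph{$i$-down points} using descending sequences. A string has finitely many such points, and they persist under extension. The up and down points of $c \in 4^\omega$ are those of its initial segments. The following facts and their mirror images hold.
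\begin{enumerate}[(A)]
\item If $x$ is an $i$-up point of $c$ and $i$ occurs only finitely often in $c$, then every infinite ascending sequence in $L_c$ lies strictly below $x$.
\item Every infinite ascending sequence in $L_c$ contains an $i$-up point of $c$ for some $i$ that occurs infinitely often in $c$.
\end{enumerate}
If (A) failed, we could append a tail of the sequence to $\sigma$ and obtain a solution with output $i$. For (B), consider a long enough initial segment of the sequence. We also use that any infinite strictly monotone list of points can be thinned to an $\ads$-solution.

We first claim that no $\rho$ has an $i$-up point $x$ and an $i$-down point $y$ with $x \leq_L y$. Suppose that some $\rho$ does, and extend it to a coloring $c$ as follows. At each step, let $u$ be the least up point and $d$ the greatest down point of the current string. Keep colors $a$ and $b$ for which $u$ is an $a$-up point and $d$ is a $b$-down point, changing $a$ only when $u$ changes and $b$ only when $d$ changes. Append a color outside $\{i,a,b\}$.

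If $u$ changed infinitely often, there would be an infinite descending sequence below $y$, contrary to the mirror image of (A). Symmetrically, $d$ changes only finitely often. So $u$, $d$, $a$, and $b$ stabilize, and the final $a$ and $b$ occur only finitely often in $c$. An infinite ascending sequence in $L_c$ would lie strictly below $u$ by (A) and would contain an up point by (B), which is impossible. Likewise there is no infinite descending sequence. This contradiction proves the claim.

Say that $i$ \emph{leads upward} at $\rho$ if some $i$-up point of $\rho$ is strictly below all $j$-up points of $\rho$ with $j \neq i$. Define \emph{leading downward} symmetrically. Applying (A) and (B) to a solution for the coloring $\rho\, i\, i\, i \cdots$, we see that any $\rho$ can be properly extended by copies of $i$ so that $i$ leads in some direction. Call this \emph{playing $i$}. If one color leads upward at a string and a different color leads upward at an extension, then the least up point has strictly decreased.

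Play the colors $0$, $1$, $2$ cyclically. In each round, two of them lead in the same direction, and by symmetry we may assume that this direction is upward in infinitely many rounds. We obtain an infinite descending sequence of up points, and one of them is also a down point by the mirror image of (B). So there is a string $\rho_0$ with a point $z$ that is both an up point and a down point.

At any extension of $\rho_0$, a color $i$ that leads upward has an $i$-up point at or below $z$, and a color $i$ that leads downward has an $i$-down point at or above $z$. By the claim, no color leads in both directions along a chain of extensions of $\rho_0$. Starting from $\rho_0$, play $0$, $1$, and $2$ once each. Two colors $i \neq j$ lead in the same direction, say upward. From then on, play $i$ and $j$ alternately. They always lead upward, so we obtain points $u_0 >_L u_1 >_L \cdots$ that are alternately $i$-up and $j$-up. By the mirror image of (B), some $u_t$ is an $a$-down point with $a \in \{i,j\}$. One of $u_{t+1}$ and $u_{t+2}$ is an $a$-up point below $u_t$, which contradicts the claim.
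\end{proof}

\section{Two applications of the weak Rival--Sands theorem}\label{sec-weak}

The problem $\wrsg$ asks for an infinite set $H$ of vertices of a given infinite graph such that each vertex \emph{of $H$} has zero, one, or infinitely many neighbors in $H$. Its refinement $\wrsgr$ omits the option ``one.'' The \emph{compositional product} $\mc{F} \ast \mc{G}$ is the greatest Weihrauch degree of a composition $\mc{F}_0 \circ \mc{G}_0$ with $\mc{F}_0 \leqW \mc{F}$ and $\mc{G}_0 \leqW \mc{G}$~\cite{BP}. By~\cite[Corollary~7.15]{FSS}, $\rt^2_2 \leqW \wrsg \ast \wrsg \ast \wrsg$. We show that two factors do not suffice, using the following facts.

\begin{Lemma}[{\cite[Lemma~7.3]{FSS}}]\label{lem-FSS}
Every infinite graph $G$ has a $\wrsgr$-solution recursive in $G'$. If $G$ has no $\wrsgr$-solution recursive in $G$, then $G$ has an infinite independent set, and every characteristic string of a finite independent set extends to a $\wrsgr$-solution.
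\end{Lemma}

\begin{Theorem}\label{thm-weak}
$\rt^2_2 \nleqW \wrsgr \ast \wrsgr$. Hence also $\rt^2_2 \nleqW \wrsg \ast \wrsg$.
\end{Theorem}

\begin{proof}
We use the coloring from~\cite[Theorem~3.1]{Jockusch}, applied to families of finite sets. Let $F_e$ be the first set of size at least $2e+2$ that $0'$ enumerates into the $e$th $\Sigma^0_2$ family of finite sets, if there is one. Let $F_{e,s}$ be a recursive approximation that converges to $F_e$ whenever $F_e$ exists. At stage $s$, consider each $e < s$ in turn. If $F_{e,s} \subseteq [0,s)$ has at least $2e+2$ elements, pick two elements $a,b \in F_{e,s}$ not yet used at this stage, and set $c(a,s) = 0$ and $c(b,s) = 1$. Give all the remaining pairs $(x,s)$ with $x < s$ color $0$.

The coloring $c$ is recursive, and no $F_e$ is contained in an infinite homogeneous set. Thus every $\Sigma^0_2$ family with members of unbounded size has a member that is contained in no infinite homogeneous set. In particular, $c$ has no infinite $\Delta^0_2$ homogeneous set.

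Suppose that the reduction exists, and apply it to $c$. It first produces a recursive graph $G_1$, which has a solution $H_1 \leqT 0'$ by Lemma~\ref{lem-FSS}. It then produces a graph $G_2 \leqT H_1$ and a functional $\Psi$ such that $\Psi(H_1,H_2)$ is an infinite homogeneous set for every $\wrsgr$-solution $H_2$ to $G_2$. No such $H_2$ is recursive in $G_2$, since $c$ has no $\Delta^0_2$ solution. So the second part of Lemma~\ref{lem-FSS} applies to $G_2$.

Let $\mc{F}$ consist of the finite sets $F$ for which there is a characteristic string $\sigma$ of a finite independent set in $G_2$ with $\Psi(H_1,\sigma)(x) = 1$ for all $x \in F$. The family $\mc{F}$ is $\Sigma^0_2$. It has members of unbounded size, because $G_2$ has an infinite independent set and this set is a solution. Each member of $\mc{F}$ is contained in an infinite homogeneous set, because each such $\sigma$ extends to a solution. This contradicts the choice of $c$.
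\end{proof}

We do not settle the remaining question of~\cite{FSS}, which asks whether $\wrsgr \leqW \wrsg$.

\end{document}
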